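\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\J}{\mathrm{J}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Moments by interpolation at the eigenvalues]{Moments of the transmission
eigenvalues and proper delay times by interpolation at the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formulae of Mezzadri and Simm for the
finite $n$ moments of the Jacobi, Laguerre and Gaussian ensembles with
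$\beta\in\{1,2,4\}$, negative moments included. The idea is to interpolate a
function at the eigenvalues and to average the interpolating polynomial. The
moments are traces of the resulting linear map, and the map is identified by
expanding a determinant with dependent columns. No Pfaffians, correlation
kernels or skew-orthogonal polynomials are needed, and for $\beta=1$ the
dimension may have either parity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Several statistics of electronic transport through a chaotic cavity are
spectral moments of the classical random matrix ensembles. Let
$x_1,\dots,x_n$ have joint density
\begin{equation}\label{jpdf}
\frac1C\,|\Delta(x)|^\beta\prod_{j=1}^n w_\beta(x_j),\qquad
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \beta\in\{1,2,4\},
\end{equation}
where
\[
w_\beta(x)=\begin{cases}
e^{-\beta x^2/2}\ \text{ on }\mathbb R,&\text{Gaussian }(\G),\\
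x^{\beta(b+1)/2-1}e^{-\beta x/2}\ \text{ on }(0,\infty),&\text{Laguerre }(\La_b),\\
x^{\beta(b+1)/2-1}(1-x)^{\beta(a+1)/2-1}\ \text{ on }(0,1),&\text{Jacobi }(\J_{a,b}).
\end{cases}
\]
The moments of the ensemble $\mathcal E$ are
$M^{(\beta)}_{\mathcal E}(k,n)=\E\sum_j x_j^k$. Mezzadri and
Simm~\cite{MS} evaluated them in all nine cases, as sums whose length is
bounded independently of $n$ when $k$ is a positive integer. Our purpose is
to prove their formulae by a shorter route.

The difficulty lies in $\beta=1$ and $\beta=4$. There the proof in~\cite{MS}
starts from the eigenvalue densities of Adler \textit{et al}~\cite{AFNM}.
These rest on the quaternion determinant formulae of Mahoux and
Mehta~\cite{MM}, on the construction of the classical skew-orthogonal
polynomials, and on a summation of the associated kernel. Tracy and
Widom~\cite{TW} and Widom~\cite{Wid} reach such kernels by operator methods,
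starting from de~Bruijn's Pfaffian identities~\cite{dB}. Livan and
Vivo~\cite{LV} obtained other expressions for the moments by integrating
explicit densities. The later work of Cunden \textit{et al}~\cite{CMOS}, which
treats odd $n$ for $\beta=1$, and of Maltsev and Simm~\cite{MaS} also draws
on~\cite{AFNM}. Sums over partitions are available for every
$\beta>0$~\cite{FLD,MRW}, but they are formulae of a different kind.

We replace the theory behind the densities by one observation. Let $L_xg$ be
the polynomial that interpolates $g$ at $x_1,\dots,x_n$. The map
$q\mapsto L_x(Fq)$, on polynomials of degree less than $n$, has eigenvalues
$F(x_1),\dots,F(x_n)$. Hence $\E\sum_jF(x_j)$ is the trace of its average, and
it is enough to know $\E L_xg$. For $\beta=2$ this is the orthogonal
projection of $g$, by a theorem of Ermakov and Zolotukhin~\cite{EZ} (see
also~\cite{GBV,KL}). For $\beta=1$, and for $\beta=4$ with double nodes, we
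show that the mean interpolation error satisfies orthogonality relations that
are almost as simple. We are not aware of an earlier use of interpolation in
these two cases. The only outside facts required are the Vandermonde
determinants and textbook formulae for the Gamma function and the classical
polynomials.

The other ingredients have known sources. The operator $A$ of
Lemma~\ref{le:A} and its tridiagonal form come from~\cite{AvM,AFNM}.
Proposition~\ref{pr:main} is a form of the density formulae of~\cite{AFNM};
the contribution here is its proof. Identity~\eqref{HT} is due to Haagerup and
Thorbj{\o}rnsen~\cite{HT} for the Hermite and Laguerre weights, and to
Mezzadri and Simm for the Jacobi weight. From~\cite{MS} we take the ideas of
integrating by means of connection coefficients, of shifting the parameter of
an incomplete Beta function, and of translating the Hermite polynomials in a
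generating function. These evaluations also become shorter. A single
computation covers the Jacobi and Laguerre weights and both signs of $k$, and
the power series of~\cite[Appendix~B]{MS} follow from one first-order
equation. No result of~\cite{MS} or~\cite{AFNM} is assumed.

\subsection{The Transmission Eigenvalues}
For a cavity whose two leads carry $m\ge n$ channels, the transmission
eigenvalues form a Jacobi ensemble~\cite{Bee,DBB}. Their moments are
\begin{equation}\label{T}
\av{\mathcal T^{(\beta,\delta)}_{k,n,m}}=M^{(\beta)}_{\J_{a,b}}(k,n),\qquad
a=\frac{2+\delta}{\beta}-1,\quad b=m-n.
\end{equation}
Here $\delta=0$ for a normal cavity, while $\delta\in\{-1,1,2\}$ describes the
Andreev quantum dots.

\subsection{The Wigner-Smith Matrix}
The proper delay times are the eigenvalues of the Wigner-Smith matrix. After
rescaling, their reciprocals form a Laguerre ensemble~\cite{BFB}, and their
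moments are
\begin{equation}\label{D}
\av{\mathcal D^{(\beta)}_{k,n}}=n^{k-1}M^{(\beta)}_{\La_b}(-k,n),\qquad
b=n-1+\frac2\beta,\quad k<\frac{n\beta}2+1.
\end{equation}

The theorems are stated in \S\ref{se:res}. In \S\ref{se:unit} we introduce the
interpolation and treat $\beta=2$. The central argument is
in~\S\ref{se:main}, and \S\ref{se:symp} and \S\ref{se:orth} turn it into
explicit sums for $\beta=4$ and $\beta=1$. The appendix collects the constants.

\section{Statement of Results}\label{se:res}
We write
\[
c=a+b,\qquad (z)_s=\frac{\Gamma(z+s)}{\Gamma(z)},\qquad
[z]_i=z(z-1)\cdots(z-i+1)=\frac1{(z+1)_{-i}},\qquad \binom ki=\frac{[k]_i}{i!}.
\]

\subsection{The Moments of the Transmission Eigenvalues and Delay Times}
The moments of $\J_{a,b}$ and $\La_b$ converge when
\begin{equation}\label{dom}
a>-1,\qquad b>-1,\qquad \re k>-\beta(b+1)/2.
\end{equation}
The formulae below hold whenever the moment on the left converges, and $k$ may
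be complex unless we say otherwise. Their right-hand sides are meromorphic in
the parameters. At exceptional values where individual terms are singular,
they are to be read by continuation.

\subsubsection{Broken Time Reversal ($\beta=2$)}
\begin{theorem}\label{th:2}
We have $M^{(2)}_{\J_{a,b}}(1,n)=n(b+n)/(c+2n)$ and
\begin{align}
M^{(2)}_{\J_{a,b}}(k,n)-M^{(2)}_{\J_{a,b}}(k+1,n)
&=\frac1k\sum_{j=1}^n\binom kj\binom k{j-1}U_j(k),\label{JUE}\\
M^{(2)}_{\La_b}(k,n)&=\frac1k\sum_{j=1}^n\binom kj\binom k{j-1}[n]_j\,(b+n)_{k-j+1},\label{LUE}
\end{align}
where
\[
U_j(k)=\frac{(c+2n-2j+k+1)\,[n]_j\,[a+n]_j\,(b+n)_{k-j+1}(c+n)_{k-j+1}}
{(c+2n-j)_{k+1}(c+2n-j+1)_{k+1}}.
\]
In particular, for positive integers $k$, with the parameters
of~\eqref{T} and~\eqref{D},
\begin{align*}
\av{\mathcal T^{(2,\delta)}_{k,n,m}}&=\frac{nm}{\delta/2+n+m}
-\sum_{l=1}^{k-1}\frac1l\sum_{j=1}^{\min(l,n)}\binom lj\binom l{j-1}U_j(l),\\
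\av{\mathcal D^{(2)}_{k,n}}&=\frac{n^{k-1}}k\sum_{j=0}^{n-1}
\binom{k+j-1}{k-1}\binom{k+j}{k-1}[n]_{j+1}(2n)_{-k-j}.
\end{align*}
\end{theorem}

\subsubsection{Conserved Time Reversal ($\beta=4$)}
For an integer $N\ge0$ put
\begin{align*}
V_{i,d}&=\frac{(c+2N-2d-2i+k+1)[N-d]_i[a+N-d]_i(b+N+1)_{k-d-i}(c+N+1)_{k-d-i}}
{(c+2N-d-i+1)_{k+1}(c+2N-2d-i+1)_{k+1}},\\
S^{\J}_{i,j}&=16^j\bigl[\tfrac N2\bigr]_j\bigl[\tfrac{a+N}2\bigr]_j
\bigl[\tfrac{b+N}2\bigr]_j\bigl[\tfrac{c+N}2\bigr]_j\,(c+2N-4j+1)\,V_{i,2j},\\
S^{\La}_{i,j}&=4^j\bigl[\tfrac N2\bigr]_j\bigl[\tfrac{b+N}2\bigr]_j\,
[N-2j]_i\,(b+N+1)_{k-2j-i}.
\end{align*}
For $\mathcal E=\J=\J_{a,b}$ and $\mathcal E=\La=\La_b$ define
\begin{equation}\label{R}
R_{\mathcal E}(k,N)=M^{(2)}_{\mathcal E}(k,N)
-\sum_{j=1}^{\lfloor N/2\rfloor}\sum_{i=0}^{N-2j}\binom ki\binom k{i+2j}S^{\mathcal E}_{i,j}.
\end{equation}

\begin{theorem}\label{th:4}
The moments of the symplectic ensembles are
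\[
M^{(4)}_{\J_{a/2,b/2}}(k,n)=\tfrac12R_{\J}(k,2n),\qquad
M^{(4)}_{\La_{b/2}}(k,n)=2^{-k-1}R_{\La}(k,2n).
\]
\end{theorem}

\subsubsection{Conserved Time Reversal ($\beta=1$)}
For a negative integer $k$, the symbol $\sum_{j=1}^k$ means $-\sum_{j=k+1}^0$.

\begin{theorem}\label{th:1}
If $n$ is even, let $k$ be an integer. For $\mathcal E=\J_{a,b}$ and
$\mathcal E=\La_b$,
\begin{equation}\label{OE}
M^{(1)}_{\mathcal E}(k,n)=R_{\mathcal E}(k,n-1)
+\sum_{j=0}^{\lfloor(n-1)/2\rfloor}\binom{2k}{2j}I^{\mathcal E}_j+\phi^{\mathcal E}_{k,n},
\end{equation}
where
\begin{align*}
I^{\J}_j&=4^k\,\frac{(c+2n-4j+2k-1)\bigl[\frac{n-1}2\bigr]_j\bigl[\frac{a+n-1}2\bigr]_j
\bigl(\frac{b+n}2\bigr)_{k-j}\bigl(\frac{c+n}2\bigr)_{k-j}}{(c+2n-2j-1)_{2k+1}},\\
I^{\La}_j&=2^k\bigl[\tfrac{n-1}2\bigr]_j\bigl(\tfrac{b+n}2\bigr)_{k-j}.
\end{align*}
For odd $n$ we have $\phi^{\mathcal E}_{k,n}=0$, and for even $n$
\begin{align*}
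\phi^{\J}_{k,n}&=\frac{2^{a+1}\Gamma(\frac{a+n+1}2)\Gamma(\frac{c+n+1}2)}
{\Gamma(\frac{a+1}2)\Gamma(\frac n2)\Gamma(\frac{b+n}2)}
\sum_{j=1}^k\frac{[k+j-1]_{n-1}\,\Gamma(\frac c2+j)\,\Gamma(b+k+j)}
{\Gamma(\frac{b+1}2+j)\,\Gamma(c+n+k+j)},\\
\phi^{\La}_{k,n}&=\frac{\Gamma(\frac{b+n-1}2)}{\Gamma(\frac n2)\Gamma(b+n-1)}
\sum_{j=1}^k\frac{[k+j-1]_{n-1}\,\Gamma(b+k+j)}{2^j\,\Gamma(\frac{b+1}2+j)}.
\end{align*}
\end{theorem}

\begin{remark}
With the parameters~\eqref{T} and~\eqref{D}, these are the first three
theorems of~\cite[\S2]{MS}, term by term. To recover the notation used there:
\begin{enumerate}
\item In $U_j$, write $(z)_{k+1}(z+1)_{k+1}=(z)_{k+2}(z+1)_k$.
\item In $S^{\mathcal E}_{i,j}$, replace $(a,b,N)$ by $(2a,2b,2n)$ and use
$2[z]_j(2z+1)_s=(2z)_{s+1}/(z)_{1-j}$ for $z=b+n$ and $z=a+b+n$.
\item Read $R_{\mathcal E}(k,n-1)$, through Theorem~\ref{th:4}, as a
symplectic moment in dimension $(n-1)/2$.
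\item For $k>0$ the binomial coefficients truncate the sums, and
$\phi^{\mathcal E}_{k,n}=0$ if $n>2k$. For the delay times use
$\binom{-k}i=(-1)^i\binom{k+i-1}{i}$ and note that, for even $n$ and $b=n+1$,
\[
\phi^{\La}_{-k,n}=\frac{\Gamma(n)}{\Gamma(\frac n2)\Gamma(2n)}\sum_{j=0}^{k-1}
\frac{2^j\,\Gamma(k+j+n)\Gamma(1+n-k-j)}{\Gamma(\frac n2+1-j)\Gamma(k+j+1)}.
\]
\end{enumerate}
\end{remark}

\subsection{The Gaussian Ensembles}
Here the odd moments vanish, and $k\ge0$ is an integer. Define
\begin{align*}
R_{\G}(2k,2r)&=M^{(2)}_{\G}(2k,2r)-\frac{r!}{\Gamma(r+\frac12)}
\sum_{j=1}^r\sum_{i=0}^{r-j}\binom ki\binom k{i+j}(r-i-j+1)_{k-1/2},\\
R_{\G}(2k,2r+1)&=M^{(2)}_{\G}(2k,2r+1)-
\sum_{j=1}^r\sum_{i=0}^{r-j}\binom ki\binom k{i+j}\frac{(r-i-j+1)_{k+1/2}}{(r-j+1)_{1/2}}.
\end{align*}

\begin{theorem}\label{th:G}
With $r=\lfloor n/2\rfloor$ and $r'=\lfloor(n-1)/2\rfloor$,
\begin{equation}\label{GUE}
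M^{(2)}_{\G}(2k,n)=\frac{2^n\,r!\,r'!}{\sqrt\pi\,(2k+1)\Gamma(n)}
\sum_{j=0}^{r'}\binom kj\binom{k+1}{j+r-r'}(r'-j+1)_{k+1/2}.
\end{equation}
Moreover,
\[
M^{(4)}_{\G}(2k,n)=2^{-k-1}R_{\G}(2k,2n),\qquad
M^{(1)}_{\G}(2k,n)=R_{\G}(2k,n-1)+\phi^{\G}_{k,n}.
\]
For even $n$,
\begin{equation}\label{phiG}
\begin{split}
\phi^{\G}_{k,n}&=2^{n/2-k}\frac{(2k)!}{\Gamma(\frac n2)}\sum_{j=0}^{k-n/2}\sum_{i=0}^{n/2-1}
\binom{n-1}{2i}\frac{(-1)^j\,2^{-j-2i}}{(2i+2j+1)\,j!\,(k-\frac n2-j)!}\\
&\quad+\frac{(2k)!}{\Gamma(\frac n2)}\sum_{j=0}^{\min(n/2-1,k)}\sum_{i=0}^{j}
\binom{n-1}{2i}\frac{(\frac n2-i-1)!}{(j-i)!\,(k-j)!\,4^{k-i}}.
\end{split}
\end{equation}
If $n>2k$, or if $n$ is odd,
\begin{equation}\label{phiG2}
\phi^{\G}_{k,n}=(2k)!\sum_{i=0}^k\frac{2^{3i-k}\bigl[\frac{n-1}2\bigr]_i}{(2i)!\,(k-i)!}.
\end{equation}
\end{theorem}

This is the last theorem of~\cite[\S2]{MS}, with odd $n$ included for
$\beta=1$. The prefactor for $\beta=4$ takes the form given there after an
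application of the duplication formula.

\section{Unitary Ensembles}\label{se:unit}
Two reductions apply to every $\beta$. First, the moments are analytic on the
convex set~\eqref{dom}, so we may take $k$ real and $a,b$ as large as we wish.
All the integrals below then converge absolutely, and the only boundary terms
are those displayed. Second, the substitution $x_j\mapsto x_j/a$ and dominated
convergence give
\begin{equation}\label{lim}
M^{(\beta)}_{\La_b}(k,n)=\lim_{a\to\infty}a^kM^{(\beta)}_{\J_{a,b}}(k,n),
\end{equation}
since $(1-x/a)^{\beta(a+1)/2-1}\le e^{-\beta x/4}$ for $0<x<a$ and $a\ge2$.

It is therefore enough to consider the two cases
\[
w=x^b(1-x)^a,\quad\sigma=x(1-x)\quad\text{on }(0,1);\qquad
w=e^{-x^2},\quad\sigma=1\quad\text{on }\mathbb R.
\]
Put $u=\sqrt{w/\sigma}$. From now on $\E$ refers to~\eqref{jpdf} with
\[
w_1=u,\qquad w_2=w,\qquad w_4=\sigma w.
\]
For $\beta=1,2$ these are the ensembles $\J_{a,b}$ and $\G$. For $\beta=4$ they
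are $\J_{a/2,b/2}$, and $\G$ with its eigenvalues multiplied by $\sqrt2$.

Let $\av{f,g}=\int fgw$, let $p_j$ be the monic orthogonal polynomials, and let
$h_j=\av{p_j,p_j}$. We write $\Pol_\nu$ for the polynomials of degree less than
$\nu$. Throughout, $F$ is the power of $x$ whose moment we want, and $g$ is a
polynomial multiplied by $F$.

Set $\nu=n$ for $\beta=1,2$ and $\nu=2n$ for $\beta=4$. Let $L_xg\in\Pol_\nu$
agree with $g$ at $x_1,\dots,x_n$, and for $\beta=4$ let the derivatives agree
there too. The mean interpolant and the mean error are
\[
\Pi g=\E L_xg\in\Pol_\nu,\qquad e_g=g-\Pi g.
\]
Let $D_g(x;y)$ be the determinant whose columns are the functions
$1,t,\dots,t^{\nu-1},g(t)$ and whose rows are their values at
$x_1,\dots,x_n,y$. For $\beta=4$, the row of each $x_j$ is followed by the row
of derivatives at $x_j$. Subtracting $L_xg$ from the last column leaves
$(g-L_xg)(y)$ times a Vandermonde determinant. The latter is $\Delta(x)$, or
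$\Delta(x)^4$ when $\beta=4$. Consequently $\Pi g$ exists, and
\begin{equation}\label{err}
e_g(y)=\frac1C\int D_g(x;y)\,\chi_\beta(x)\prod_{j=1}^nw_\beta(x_j)\,dx_j,\qquad
\chi_1=\sgn\Delta,\quad\chi_2=\Delta,\quad\chi_4=1.
\end{equation}

\begin{lemma}\label{le:tr}
For $\beta\in\{1,2,4\}$,
\begin{equation}\label{tr}
\frac\nu n\,\E\sum_{j=1}^nF(x_j)=\sum_{j<\nu}\frac{\av{p_j,\Pi(Fp_j)}}{h_j}
=\sum_{j<\nu}\frac{\av{p_j,Fp_j}-\av{p_j,e_{Fp_j}}}{h_j}.
\end{equation}
\end{lemma}
\begin{proof}
Take the values $q(x_j)$, together with $q'(x_j)$ if $\beta=4$, as coordinates
on $\Pol_\nu$. Then $q\mapsto L_x(Fq)$ is triangular, and each $F(x_j)$ occurs
$\nu/n$ times on the diagonal. Compute the same trace in the basis $(p_j)$ and
average.
\end{proof}

Now define
\[
Aq=\frac{(\sigma uq)'}{u}=\sigma q'+\frac{(\sigma w)'}{2w}\,q.
\]
Thus $Aq=\sigma q'+\frac12(b+1-(c+2)x)q$ in the Jacobi case and $Aq=q'-xq$ in
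the Gaussian case. The leading term of $Ap_j$ is $-t_jx^{j+1}$, where
$t_j=j+1+c/2$ and $t_j=1$ respectively. Define positive numbers $\mu_j$ by
\begin{equation}\label{mu}
\mu_0=\int u,\qquad \mu_j\mu_{j+1}=2h_j/t_j.
\end{equation}

\begin{lemma}\label{le:A}
With the term in $p_{j-1}$ omitted when $j=0$,
\begin{equation}\label{A}
Ap_j=\frac{2h_j}{\mu_j}\left(\frac{p_{j-1}}{\mu_{j-1}}-\frac{p_{j+1}}{\mu_{j+1}}\right).
\end{equation}
\end{lemma}
\begin{proof}
Since $(\sigma wfq)'=w(fAq+qAf)$, the operator $A$ is skew-symmetric. It raises
degrees by one, so $\av{Ap_j,p_i}=0$ unless $i=j\pm1$, and
$\av{Ap_j,p_{j-1}}=t_{j-1}h_j$. Hence
$Ap_j=t_{j-1}(h_j/h_{j-1})p_{j-1}-t_jp_{j+1}$, which is~\eqref{A}.
\end{proof}

\begin{proposition}\label{pr:2}
For $\beta=2$ we have $\E\sum_jF(x_j)=\int F\rho_n$, where
$\rho_n=w\sum_{j<n}p_j^2/h_j$. Furthermore,
\begin{equation}\label{HT}
(\sigma\rho_n)'=-\frac{2t_{n-1}}{h_{n-1}}\,w\,p_np_{n-1}.
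\end{equation}
\end{proposition}
\begin{proof}
Let $q\in\Pol_n$. By~\eqref{err}, $\av{q,e_g}$ is the integral of the
antisymmetric function $D_g(x;y)$ against $\Delta(x)q(y)$ and a symmetric
weight. The antisymmetrization of $\Delta(x)q(y)$ is a multiple of $D_q$, which
is zero. So $\av{q,e_g}=0$, and Lemma~\ref{le:tr} gives the first claim. For the
second, substitute~\eqref{A} in $(\sigma wp_j^2)'=2wp_jAp_j$ and divide by
$h_j$. The sum over $j<n$ telescopes.
\end{proof}

\subsection{Jacobi Unitary Ensemble}
One integral will serve all three values of $\beta$. Expand $p_N$ and $p_{N-d}$
by~\eqref{conn} in the polynomials orthogonal for $x^kw$. This gives
\[
\av{p_N,x^kp_{N-d}}=\sum_{i=0}^{N-d}C^N_{i+d}(k)\,C^{N-d}_i(k)\,h^{a,b+k}_{N-d-i}.
\]
Inserting~\eqref{hJ} and~\eqref{C} and cancelling Gamma functions, we obtain
\begin{equation}\label{gram}
\frac{\av{p_N,x^kp_{N-d}}}{h_N}=[c+2N+1]_{2d+1}\sum_{i=0}^{N-d}\binom ki\binom k{i+d}V_{i,d}.
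\end{equation}

By~\eqref{HT}, the left-hand side of~\eqref{JUE} is
\[
\int x^{k-1}\sigma\rho_n=\frac{2t_{n-1}}{k\,h_{n-1}}\av{p_n,x^kp_{n-1}}.
\]
Apply~\eqref{gram} with $N=n$ and $d=1$, and use~\eqref{ratio}. Since
$n(a+n)(b+n)(c+n)V_{j-1,1}=U_j(k)$, the result is~\eqref{JUE}. As $k\to0$ only
the term $j=1$ survives, so $n-M^{(2)}_{\J}(1,n)=U_1(0)=n(a+n)/(c+2n)$. This
gives the first moment.

\subsection{Laguerre Unitary Ensemble}
Multiply~\eqref{JUE} by $a^k$ and let $a\to\infty$. By~\eqref{lim} the left-hand
side tends to $M^{(2)}_{\La_b}(k,n)$, while $a^kU_j(k)\to[n]_j(b+n)_{k-j+1}$.
This proves~\eqref{LUE}. Summing~\eqref{JUE} over $k$, and replacing $k$ by $-k$
in~\eqref{LUE}, completes the proof of Theorem~\ref{th:2}.

\subsection{Gaussian Unitary Ensemble}
By~\eqref{HT} and the substitution~\eqref{HL},
\[
M^{(2)}_{\G}(2k,n)=\frac{2\av{p_n,x^{2k+1}p_{n-1}}}{(2k+1)h_{n-1}}
=\frac2{(2k+1)h_{n-1}}\int_0^\infty y^{k+1/2}e^{-y}\mathcal L^{-1/2}_r(y)\mathcal L^{1/2}_{r'}(y)\,dy.
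\]
Formula~\eqref{gramL}, with $(s,l,l',d)=(k+\frac12,k+1,k,r-r')$, turns this
into~\eqref{GUE}.

\section{Symplectic and Orthogonal Symmetries}\label{se:main}
We now find the orthogonality relations satisfied by $e_g$ when $\beta=4$ and
$\beta=1$. As in Proposition~\ref{pr:2}, they hold because a determinant
vanishes once we append a column $q\in\Pol_\nu$. Denote the left and right ends
of the interval by $\xi_-$ and $\xi_+$.

\begin{lemma}\label{le:key}
\leavevmode
\begin{enumerate}
\item[(i)] If $\beta=4$, then $\av{Aq,e_g}=0$ for all $q\in\Pol_{2n}$.
\item[(ii)] If $\beta=1$, then $\int Gu\,e_g=0$ for every function $G$ such that
$G'=uq$ with $q\in\Pol_n$ and $G(\xi_+)+(-1)^nG(\xi_-)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Form the determinant with columns $1,t,\dots,t^{2n-1},g,q$ whose rows are
the values and derivatives at $x_1,\dots,x_{n+1}$. It is zero. Moving a pair of
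rows to the bottom does not change the sign, so expansion along the last column
gives
\[
\sum_{i=1}^{n+1}\Bigl(q'(x_i)\,D_g(x^{(i)};x_i)-q(x_i)\,\partial_yD_g(x^{(i)};x_i)\Bigr)=0,
\]
where $x^{(i)}$ omits $x_i$. Integrate against $\prod_j(\sigma w)(x_j)$. The
$n+1$ terms contribute equally, and~\eqref{err} yields
$\int(q'e_g-qe_g')\,\sigma w=0$. After an integration by parts this reads
$2\av{Aq,e_g}=0$.

(ii) Write $D_g=D_g(x_1,\dots,x_n;x_{n+1})$. By~\eqref{err},
\[
\int Gu\,e_g=\frac1C\int D_g\cdot\sgn\Delta(x_1,\dots,x_n)\,G(x_{n+1})\prod_{j=1}^{n+1}u(x_j)\,dx_j.
\]
Since $D_g$ is antisymmetric, we may antisymmetrize
$\sgn\Delta(x_1,\dots,x_n)G(x_{n+1})$. For $x_1<\dots<x_{n+1}$ the result is a
constant multiple of
\[
-2\sum_{i=1}^{n+1}(-1)^{n+1-i}G(x_i)=\int G'(y)\sgn\Delta(x_1,\dots,x_{n+1},y)\,dy.
\]
To check this equality, integrate over the intervals between the $x_i$; the
contributions of $\xi_\pm$ cancel by hypothesis. The right-hand side is
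antisymmetric, so it represents the antisymmetrization for every ordering.
Therefore $\int Gu\,e_g$ is a constant multiple of
\[
\int D_g\cdot q(x_{n+2})\,\sgn\Delta(x_1,\dots,x_{n+2})\prod_{j=1}^{n+2}u(x_j)\,dx_j.
\]
Here we may antisymmetrize $D_g\cdot q(x_{n+2})$. This produces the determinant
with columns $1,t,\dots,t^{n-1},g,q$, which is zero.
\end{proof}

For $\beta=1$ we shall need one particular choice of $G$, and the functional
that it defines:
\[
\Psi(x)=\begin{cases}1,&n\text{ odd},\\[2pt]
\displaystyle\frac1{\mu_0}\int\sgn(x-t)\,u(t)\,dt,&n\text{ even},\end{cases}
\qquad\qquad\lambda(f)=\int f\,\Psi u.
\]
Integration by parts gives
\begin{equation}\label{lamA}
\lambda(Af)=0\quad(n\text{ odd}),\qquad
\lambda(Af)=-\frac2{\mu_0}\av{1,f}\quad(n\text{ even}).
\end{equation}
Thus $\lambda(Ap_j)=0$ for $j\ge1$, and by~\eqref{A} the ratio
$\lambda(p_j)/\mu_j$ depends only on the parity of~$j$. For odd $n$ we have
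$\lambda(p_0)=\mu_0$. For even $n$ we have
$\lambda(p_0)=\frac{\mu_0}2\int\Psi\Psi'=0$. The case $j=0$ of~\eqref{A},
with~\eqref{lamA}, gives $\lambda(p_1)=0$ and $\lambda(p_1)=\mu_1$ respectively.
Hence
\begin{equation}\label{lam}
\lambda(p_j)=\begin{cases}\mu_j,&j\equiv n-1\pmod 2,\\0,&\text{otherwise}.\end{cases}
\end{equation}

\begin{proposition}\label{pr:main}
Let
\begin{equation}\label{RN}
\mathcal R_N(F)=\int F\rho_N-\sum_{j=1}^{\lfloor N/2\rfloor}
\frac{\mu_{N-2j}}{\mu_N}\,\frac{\av{p_N,Fp_{N-2j}}}{h_{N-2j}}.
\end{equation}
Then
\[
\E\sum_{j=1}^nF(x_j)=\begin{cases}\frac12\mathcal R_{2n}(F),&\beta=4,\\[3pt]
\mathcal R_{n-1}(F)+\lambda(Fp_{n-1})/\mu_{n-1},&\beta=1.\end{cases}
\]
\end{proposition}
\begin{proof}
Let $\beta=4$ and $N=2n$. By Lemma~\ref{le:key}(i) and~\eqref{A}, the ratio
$\av{p_j,e_g}/\mu_j$ vanishes for odd $j<N$ and is the same for all even
$j\le N$. Moreover $\av{p_N,e_g}=\av{p_N,g}$, because $\Pi g\in\Pol_N$.
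Substituting in~\eqref{tr} gives the claim.

Let $\beta=1$ and $N=n-1$. Lemma~\ref{le:key}(ii) applies to $G=\sigma up_j$
for $j<N$, since $G'=uAp_j$. It gives $\av{p_j,e_g}=0$ for these $j$. Therefore
\[
\Pi(Fp_N)=\sum_{j<N}\frac{\av{p_j,Fp_N}}{h_j}\,p_j+\theta p_N
\]
for some number $\theta$, and~\eqref{tr} becomes
$\E\sum_jF(x_j)=\int F\rho_N+\theta$. Lemma~\ref{le:key}(ii) also applies to
$G=\Psi$, so $\lambda(\Pi(Fp_N))=\lambda(Fp_N)$. Apply $\lambda$ to the last
display, use~\eqref{lam}, and solve for $\theta$.
\end{proof}

\section{Symplectic Ensembles}\label{se:symp}
We evaluate $\mathcal R_N$ for both parities of $N$, since \S\ref{se:orth}
requires it. By~\eqref{mu} and the formulae for $h_N$ in the appendix,
\begin{equation}\label{step}
\frac{\mu_{N-2}\,h_N}{\mu_N\,h_{N-2}}=\frac{t_{N-1}h_N}{t_{N-2}h_{N-1}}=
\begin{cases}\dfrac{N(a+N)(b+N)(c+N)}{[c+2N+1]_4},&\text{Jacobi},\\[8pt]
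N/2,&\text{Gaussian}.\end{cases}
\end{equation}
The $j$-th term of the sum in~\eqref{RN} is $\av{p_N,Fp_{N-2j}}/h_N$ multiplied
by the values of~\eqref{step} at $N,N-2,\dots,N-2j+2$.

\subsection{Jacobi and Laguerre Symplectic Ensembles}
In the Jacobi case the product of these $j$ values is
\[
\frac{16^j\bigl[\frac N2\bigr]_j\bigl[\frac{a+N}2\bigr]_j\bigl[\frac{b+N}2\bigr]_j
\bigl[\frac{c+N}2\bigr]_j}{[c+2N+1]_{4j}}.
\]
Multiplying by~\eqref{gram} with $d=2j$ shows that
$\mathcal R_N(x^k)=R_{\J}(k,N)$. As $a\to\infty$,
\[
a^{k+d+1}V_{i,d}\to[N-d]_i(b+N+1)_{k-d-i},
\]
so $a^kR_{\J}(k,N)\to R_{\La}(k,N)$. Theorem~\ref{th:4} now follows from
Proposition~\ref{pr:main} and from~\eqref{lim}, applied with $(a/2,b/2)$ in
place of $(a,b)$.

\subsection{Gaussian Symplectic Ensemble}
Let $N=2r+\epsilon$ with $\epsilon\in\{0,1\}$. The product is now $[N/2]_j$, and
$h_N=r!\,\Gamma(r+\epsilon+\frac12)$. Use~\eqref{HL}, and then~\eqref{gramL} with
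$(s,l,l',d)=(k+\epsilon-\frac12,k,k,j)$. For $F=x^{2k}$ the $j$-th term
in~\eqref{RN} becomes
\[
\frac{[N/2]_j\,(r-j)!}{\Gamma(r+\epsilon+\frac12)}
\sum_{i=0}^{r-j}\binom ki\binom k{i+j}(r-i-j+1)_{k+\epsilon-1/2}.
\]
The prefactor is $r!/\Gamma(r+\frac12)$ if $\epsilon=0$, and $1/(r-j+1)_{1/2}$ if
$\epsilon=1$. Thus $\mathcal R_N(x^{2k})=R_{\G}(2k,N)$. Undoing the dilation by
$\sqrt2$ contributes a factor $2^{-k}$, which proves Theorem~\ref{th:G} for
$\beta=4$.

\section{Orthogonal Ensembles}\label{se:orth}
Put $N=n-1$. By Proposition~\ref{pr:main} and \S\ref{se:symp}, all that remains
is to compute $\lambda(Fp_N)/\mu_N$.

\subsection{Jacobi and Laguerre Orthogonal Ensembles}
We keep $a$ fixed and display the dependence on $b$. Since $x^ku_b=u_{b+2k}$,
\begin{equation}\label{split}
\frac{\lambda_b(x^kp_N)}{\mu^b_N}=\frac{\lambda_{b+2k}(p_N)}{\mu^b_N}
+\frac1{\mu^b_N}\int x^kp_N\,(\Psi_b-\Psi_{b+2k})\,u_b.
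\end{equation}
By~\eqref{conn} and~\eqref{lam}, the first term on the right is
$\sum_jC^N_{2j}(2k)\,\mu^{b+2k}_{N-2j}/\mu^b_N$. Formula~\eqref{muJ} gives
\[
\frac{\mu^{b+2k}_{N-2j}}{\mu^b_N}=
\frac{4^{k-2j}\bigl(\frac{b+n}2\bigr)_{k-j}\bigl(\frac{c+n}2\bigr)_{k-j}\,\Gamma(c+2N+1)}
{\bigl[\frac{N-1}2\bigr]_j\bigl[\frac{a+N-1}2\bigr]_j\,\Gamma(c+2N+2k-4j+1)}.
\]
Multiply by~\eqref{C} and use $[z]_{2j}=4^j[\frac z2]_j[\frac{z-1}2]_j$ with $z=N$
and $z=a+N$. The $j$-th summand is then $\binom{2k}{2j}I^{\J}_j$.

The second term in~\eqref{split} is zero for odd $n$. For even $n$ we have
\[
\Psi_b-\Psi_{b+2}=\kappa_b\,\sigma u_b,\qquad
\kappa_b=\frac4{(b+1)\mu^b_0}=\frac{2\,\Gamma(\frac c2+1)}{\Gamma(\frac{a+1}2)\Gamma(\frac{b+3}2)}.
\]
Indeed, both sides vanish at $0$ and have derivative
$(2u_b/\mu_0^b)\bigl(1-\frac{c+2}{b+1}x\bigr)$. Telescoping, for an integer $k$ of
either sign, shows that the second term equals
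\[
\frac1{\mu^b_N}\sum_{j=1}^k\kappa_{b+2j-2}\,\av{x^{k+j-1},p_N}.
\]
This is $\phi^{\J}_{k,n}$, by~\eqref{mellin} and the following consequence
of~\eqref{muJ} and~\eqref{dup}:
\[
\frac{\Gamma(a+n)}{(c+n)_{n-1}\,\mu^b_{n-1}}=
\frac{2^a\,\Gamma(\frac{a+n+1}2)\Gamma(\frac{c+n+1}2)}{\Gamma(\frac n2)\Gamma(\frac{b+n}2)}.
\]
We have proved~\eqref{OE} for the Jacobi ensemble.

As $a\to\infty$ we have $a^kI^{\J}_j\to I^{\La}_j$. Applying~\eqref{dup} to the
last Gamma function in the denominator below, we also find
\[
a^k\,\frac{2^{a+1}\Gamma(\frac{a+n+1}2)\Gamma(\frac{c+n+1}2)\Gamma(\frac c2+j)}
{\Gamma(\frac{a+1}2)\,\Gamma(c+n+k+j)}\longrightarrow
2^{2-b-n-j}\sqrt\pi=\frac{\Gamma(\frac{b+n-1}2)\Gamma(\frac{b+n}2)}{2^j\,\Gamma(b+n-1)}.
\]
Hence $a^k\phi^{\J}_{k,n}\to\phi^{\La}_{k,n}$, and~\eqref{lim} completes the proof
of Theorem~\ref{th:1}.

\subsection{Gaussian Orthogonal Ensemble}
We must show that $\phi^{\G}_{k,n}$ is $(2k)!$ times the coefficient of $s^{2k}$
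in $\lambda(e^{sx}p_N)/\mu_N$. Let
\[
g_j=e^{sx-s^2/2}p_j(x-s),\qquad f_j(s)=\lambda(g_j).
\]
Since $p_j'=jp_{j-1}$, Taylor's formula gives
\begin{equation}\label{gen}
\frac{\lambda(e^{sx}p_N)}{\mu_N}=\frac{e^{s^2/2}}{\mu_N}\sum_{j=0}^N\binom Nj s^{N-j}f_j(s).
\end{equation}
Now $\partial_sg_j=-Ag_j$, so~\eqref{lamA} determines $f_j'$ and~\eqref{lam}
determines $f_j(0)$.

If $n$ is odd, each $f_j$ is constant. Then $(2k)!$ times the coefficient of
$s^{2k}$ in~\eqref{gen} is
\begin{equation}\label{last}
(2k)!\sum_{i=0}^{\min(k,\lfloor N/2\rfloor)}\binom N{2i}\frac{\mu_{N-2i}}{\mu_N}\,\frac{2^{i-k}}{(k-i)!}.
\end{equation}
This is~\eqref{phiG2}, because $\binom N{2i}\mu_{N-2i}/\mu_N=4^i[N/2]_i/(2i)!$
by~\eqref{HL}.

If $n$ is even, then
\[
f_j'(s)=\frac2{\mu_0}\,e^{-s^2/4}\int e^{-y^2}p_j(y-s/2)\,dy=\sqrt2\,e^{-s^2/4}(-s/2)^j,
\]
where we expanded $p_j(y-s/2)$ by Taylor's formula and used orthogonality. With
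$f_{2i}(0)=0$ and $f_{2i+1}(0)=\sqrt2\,i!$, integration gives
\[
f_{2i}(s)=\sqrt2\sum_{j\ge0}\frac{(-1)^js^{2i+2j+1}}{4^{i+j}\,j!\,(2i+2j+1)},\qquad
f_{2i+1}(s)=\sqrt2\,i!\,e^{-s^2/4}\sum_{l=0}^i\frac{(s^2/4)^l}{l!}.
\]
Substitute these in~\eqref{gen}, where $\mu_N=\sqrt2\,\Gamma(n/2)$. The terms
$f_{2i}$ give the first line of~\eqref{phiG}. The terms $f_{N-2i}$ give the second
line, with $j=i+l$. If $n>2k$, the first line is empty, and
\[
\sum_{j=i}^k\frac1{(j-i)!\,(k-j)!}=\frac{2^{k-i}}{(k-i)!}
\]
reduces the second to~\eqref{last}. This completes the proof of
Theorem~\ref{th:G}.

\appendix
\section{The Coefficients $h_N$, $\mu_N$ and $C^N_i$}
We use the duplication formula
\begin{equation}\label{dup}
\Gamma(\tfrac z2)\Gamma(\tfrac{z+1}2)=2^{1-z}\sqrt\pi\,\Gamma(z)
\end{equation}
and standard properties of the classical polynomials~\cite[Chapters IV and V]{Sze}.

\subsection*{Jacobi polynomials}
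The monic polynomials satisfy $(p^{a,b}_N)'=Np^{a+1,b+1}_{N-1}$ and Rodrigues'
formula $(c+N+1)_N\,wp_N=(-1)^N(\sigma^Nw)^{(N)}$. Integrating by parts $N$ times,
\begin{equation}\label{rod}
\av{f,p_N}=\frac1{(c+N+1)_N}\int f^{(N)}\sigma^Nw.
\end{equation}
The Beta integral then gives
\begin{equation}\label{mellin}
\av{x^s,p_N}=\frac{[s]_N\,\Gamma(a+N+1)\Gamma(b+s+1)}{(c+N+1)_N\,\Gamma(c+s+N+2)}.
\end{equation}
Taking $s=N$,
\begin{gather}
h^{a,b}_N=\frac{N!\,\Gamma(a+N+1)\Gamma(b+N+1)\Gamma(c+N+1)}{\Gamma(c+2N+1)\Gamma(c+2N+2)},\label{hJ}\\
\frac{2t_{N-1}h_N}{h_{N-1}}=\frac{N(a+N)(b+N)(c+N)}{[c+2N+1]_3}.\label{ratio}
\end{gather}
By~\eqref{dup}, the following numbers satisfy both conditions in~\eqref{mu}:
\begin{equation}\label{muJ}
\mu_N=\frac{2^{c+2N}\,\Gamma(\frac{N+1}2)\Gamma(\frac{a+N+1}2)\Gamma(\frac{b+N+1}2)\Gamma(\frac{c+N+1}2)}
{\pi\,\Gamma(c+2N+1)}.
\end{equation}
The connection coefficients are defined by
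\begin{equation}\label{conn}
p^{a,b}_N=\sum_{i=0}^NC^N_i(k)\,p^{a,b+k}_{N-i}.
\end{equation}
With $r=N-i$, formula~\eqref{rod} for the weight $x^kw$ gives
\[
C^N_i(k)=\frac{\int p_N^{(r)}\,x^k\sigma^rw}{r!\int x^k\sigma^rw}
=\binom Ni\frac{\int p_i^{a+r,b+r}\,x^k\sigma^rw}{\int x^k\sigma^rw}.
\]
Both integrals are cases of~\eqref{mellin} with parameters $(a+r,b+r)$, so
\begin{equation}\label{C}
\begin{split}
C^N_i(k)&=\binom ki\frac{[N]_i\,[a+N]_i}{[c+2N]_i\,(c+k+2r+2)_i}\\
&=\binom ki\frac{N!\,\Gamma(a+N+1)\,\Gamma(c+N+r+1)\,\Gamma(c+k+2r+2)}
{r!\,\Gamma(a+r+1)\,\Gamma(c+2N+1)\,\Gamma(c+k+N+r+2)}.
\end{split}
\end{equation}

\subsection*{Laguerre and Hermite polynomials}
The monic Laguerre polynomial $\mathcal L^b_r$ has squared norm
$r!\,\Gamma(b+r+1)$. The limit $a\to\infty$ of~\eqref{conn} is the classical
expansion $\mathcal L^b_r=\sum_i\binom li[r]_i\,\mathcal L^{b+l}_{r-i}$. Expanding
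both factors in the $\mathcal L^s_j$ gives
\begin{equation}\label{gramL}
\int_0^\infty y^se^{-y}\mathcal L^{s-l}_r\mathcal L^{s-l'}_{r-d}\,dy
=r!\,(r-d)!\sum_{i=0}^{r-d}\binom l{i+d}\binom{l'}i(r-d-i+1)_s.
\end{equation}
For the Gaussian weight, with $\epsilon\in\{0,1\}$,
\begin{equation}\label{HL}
p_{2r+\epsilon}(x)=x^\epsilon\mathcal L^{\epsilon-1/2}_r(x^2),\qquad
h_N=\sqrt\pi\,2^{-N}N!,\qquad\mu_N=\sqrt2\,\Gamma(\tfrac{N+1}2).
\end{equation}
The last formula follows from~\eqref{mu} and~\eqref{dup}.

\begin{thebibliography}{99}
\bibitem{AFNM} M.~Adler, P.~J.~Forrester, T.~Nagao and P.~van Moerbeke,
\emph{Classical skew orthogonal polynomials and random matrices},
J. Stat. Phys. \textbf{99} (2000), 141--170.
\bibitem{AvM} M.~Adler and P.~van Moerbeke, \emph{Toda versus Pfaff lattice and
related polynomials}, Duke Math. J. \textbf{112} (2002), 1--58.
\bibitem{Bee} C.~W.~J.~Beenakker, \emph{Random-matrix theory of quantum
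transport}, Rev. Mod. Phys. \textbf{69} (1997), 731--808.
\bibitem{BFB} P.~W.~Brouwer, K.~M.~Frahm and C.~W.~J.~Beenakker, \emph{Quantum
mechanical time-delay matrix in chaotic scattering}, Phys. Rev. Lett.
\textbf{78} (1997), 4737--4740.
\bibitem{dB} N.~G.~de Bruijn, \emph{On some multiple integrals involving
determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.
\bibitem{CMOS} F.~D.~Cunden, F.~Mezzadri, N.~O'Connell and N.~Simm,
\emph{Moments of random matrices and hypergeometric orthogonal polynomials},
Commun. Math. Phys. \textbf{369} (2019), 1091--1145.
\bibitem{DBB} J.~P.~Dahlhaus, B.~B\'eri and C.~W.~J.~Beenakker,
\emph{Random-matrix theory of thermal conduction in superconducting quantum
dots}, Phys. Rev. B \textbf{82} (2010), 014536.
\bibitem{EZ} S.~M.~Ermakov and V.~G.~Zolotukhin, \emph{Polynomial approximations
and the Monte-Carlo method}, Theory Probab. Appl. \textbf{5} (1960), 428--431.
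\bibitem{FLD} Y.~V.~Fyodorov and P.~Le Doussal, \emph{Moments of the position of
the maximum for GUE characteristic polynomials and for log-correlated Gaussian
processes}, J. Stat. Phys. \textbf{164} (2016), 190--240.
\bibitem{GBV} G.~Gautier, R.~Bardenet and M.~Valko, \emph{On two ways to use
determinantal point processes for Monte Carlo integration}, Advances in Neural
Information Processing Systems \textbf{32} (2019); arXiv:2604.19698.
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{Random matrices with
complex Gaussian entries}, Expo. Math. \textbf{21} (2003), 293--337.
\bibitem{KL} A.~Kassel and T.~L\'evy, \emph{On the mean projection theorem for
determinantal point processes}, arXiv:2203.04628.
\bibitem{LV} G.~Livan and P.~Vivo, \emph{Moments of Wishart-Laguerre and Jacobi
ensembles of random matrices: application to the quantum transport problem in
chaotic cavities}, arXiv:1103.2638.
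\bibitem{MM} G.~Mahoux and M.~L.~Mehta, \emph{A method of integration over
matrix variables: IV}, J. Phys. I France \textbf{1} (1991), 1093--1108.
\bibitem{MaS} A.~Maltsev and N.~Simm, \emph{Moments at the hard edge and
Rayleigh functions}, arXiv:2604.18113.
\bibitem{MRW} F.~Mezzadri, A.~K.~Reynolds and B.~Winn, \emph{Moments of the
eigenvalue densities and of the secular coefficients of $\beta$-ensembles},
Nonlinearity \textbf{30} (2017), 1034--1057.
\bibitem{MS} F.~Mezzadri and N.~J.~Simm, \emph{Moments of the transmission
eigenvalues, proper delay times and random matrix theory I}, J. Math. Phys.
\textbf{52} (2011), 103511; arXiv:1103.6203.
\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.
\bibitem{TW} C.~A.~Tracy and H.~Widom, \emph{Correlation functions, cluster
functions, and spacing distributions for random matrices}, J. Stat. Phys.
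\textbf{92} (1998), 809--835.
\bibitem{Wid} H.~Widom, \emph{On the relation between orthogonal, symplectic and
unitary matrix ensembles}, J. Stat. Phys. \textbf{94} (1999), 347--363.
\end{thebibliography}
\end{document}
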